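\documentclass{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\EPin}{\mathrm{EPin}}
\newcommand{\MSpin}{\mathit{MSpin}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\KU}{\mathit{KU}}
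\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Bt}{\mathrm{Bt}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Snb}{S^1_{\mathit{nb}}}

\title[Epin Bordism in All Dimensions]{Epin Bordism and Anomalies of Cyclic Time-Reversal Symmetries in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debray, Ye and Yu computed the four-dimensional epin$[k]$ bordism group, which classifies the anomalies of a $\Z/k^T\times\Z/2^f$ symmetry in $(2+1)$ dimensions, and found manifolds that generate it. We compute the epin$[k]$ bordism groups in every dimension, for every $k$ divisible by $4$, with all extension problems solved. We do the same for the symmetry $\Z/(2k)^{Tf}$, in which $\mathcal T^k=(-1)^F$. Together with the classical results on pin$^\pm$ bordism, this covers every fermionic symmetry whose bosonic group is finite cyclic and contains time reversal. The groups are built from quotients of rings of real cyclotomic integers. Our tool is an exact triangle in which two of the maps are a branched double cover and a real blow-up. It also yields generators for the connective $K$-theory summand in every dimension, a complete set of bordism invariants, and a formula, in a range of dimensions, for the product with any other symmetry.
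\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a system of fermions, the time-reversal operator $\mathcal T$ need not square to the identity or to fermion parity. Its square can be another internal symmetry, such as charge conjugation, and then $\mathcal T$ generates a cyclic group $\Z/k$ modulo fermion parity with $k>2$. The $n$-dimensional invertible phases with such a symmetry are also the anomalies of $(n-1)$-dimensional theories. They are classified by the characters of a twisted spin bordism group \cite{KTTW,FH}. To know how many copies of a system must be stacked before its anomaly cancels, one needs the isomorphism type of this group, and its order is not enough.

For $k\equiv2\bmod4$ the relevant theories are pin$^-$ and pin$^+$ bordism, which have long been known in all dimensions \cite{ABP69,Gia,KT}. For $4\mid k$ there are again two cases. If $\mathcal T^k=1$ we obtain epin$[k]$ bordism, and if $\mathcal T^k=(-1)^F$ we obtain a companion theory. Both are harder, because their Adams spectral sequences have hidden extensions.

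Botvinnik--Gilkey \cite[\S5]{BG97} ran these spectral sequences for the corresponding twisted connective $K$-theory groups and found the orders of the groups. Barrera-Yanez \cite[Theorem 3.1]{BY} settled some of the extensions with $\eta$-invariants. Wan--Wang--Zheng \cite{WWZ} introduced the name epin and studied $k=4$ in low dimensions. The epin$[k]$ extension in dimension $4$ was settled by Debray--Ye--Yu \cite[Appendix A]{DYY}, who used Smith long exact sequences \cite{Smith} to prove
\begin{equation}\label{eq:DYY}
\Omega_4^{\EPin[k]}\cong
\begin{cases}\Z/4,&k\equiv4\bmod8,\\ \Z/2\oplus\Z/2,&k\equiv0\bmod 8.\end{cases}
\end{equation}
They also showed that this group is generated by the K3 surface and a Klein bottle bundle over $S^2$.

The goal of this paper is to compute both theories for all $k$ and in all dimensions. To our knowledge this has not been done before, although the orders of the groups $F^\varepsilon_n$ below, and the structure of some of them, are in the works just cited. It turns out that \eqref{eq:DYY} is the first of infinitely many hidden extensions, and that the answer depends on the full $2$-adic valuation of $k$.

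We combine the Smith sequence with the classical description of $B\Z/k$ as a circle bundle over $\CP^\infty$; see \cite{BG10} for the connective $K$-theory of finite groups. The result is an exact triangle reminiscent of Wall's triangle for oriented bordism \cite{Wall}. It turns the hidden extensions into multiplication by one Chebyshev polynomial.

\subsection{Summary of Main Results}

Throughout, $k$ is a positive multiple of $4$, and $\ell$ is the largest power of $2$ dividing $k/4$. For $\varepsilon\in\{0,1\}$, let $\Omega_n^{k,\varepsilon}$ be the bordism group of the symmetry with $\mathcal T^k=((-1)^F)^\varepsilon$, defined in \S\ref{sec:sym}. Thus $\Omega^{k,0}_n=\Omega_n^{\EPin[k]}$.

\begin{enumerate}
\item Our main result gives all of these groups. For $m\ge0$, respectively $m\ge 1$, put
\begin{equation}\label{eq:A}
A_m=\bigoplus_{i=0}^{\ell-1}\Z/2^{\lceil (m-i)/\ell\rceil},\qquad
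A_m^+=\begin{cases}\Z/4\oplus(\Z/2)^{m-1},&m\le \ell,\\ A_m\oplus\Z/2,&m>\ell.\end{cases}
\end{equation}
The group $A_m$ underlies the ring $\Z[\zeta+\zeta^{-1}]/\mathfrak p^m$, where $\zeta$ is a primitive $4\ell$-th root of unity and $\mathfrak p$ is the prime over $2$. Let $p(m)$ count the partitions of $m$ with no part equal to $1$, so that $p(0)=1$ and $p(1)=0$. Let $z_i$ be the number of summands $\Sigma^iH\Z/2$ in the Anderson--Brown--Peterson splitting. The $z_i$ vanish for $i<20$ and are given by \eqref{eq:z}.

\begin{mainthm}\label{thm:A}
For all $n\ge0$, all $k$ divisible by $4$ and $\varepsilon\in\{0,1\}$,
\[
\Omega_n^{k,\varepsilon}\cong\bigoplus_{i\ge0}\Big((F^\varepsilon_{n-8i})^{p(2i)}\oplus(G^\varepsilon_{n-8i})^{p(2i+1)}\Big)\oplus(\Z/2)^{z_0+\dots+z_n},
\]
where $F^\varepsilon_n$ and $G^\varepsilon_n$ are given by Table~\ref{tab:main}. In particular, $\Omega_n^{k,\varepsilon}\cong F_n^\varepsilon$ for $n\le7$.
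\end{mainthm}

The entry $F^0_4=A_2$ is \eqref{eq:DYY}. Our proof does not use that result.

\item In \S\ref{sec:triangle} we construct the exact triangle on which the calculation rests. Put $\mathcal P^0_n=\Omega^\Spin_n(\CP^\infty)$ and $\mathcal P^1_n=\Omega_n^{\Spin^c}$. In both cases a class is represented by a manifold $B$ with a complex line bundle $L$.

\begin{mainthm}\label{thm:B}
There is a long exact sequence
\[
\cdots\to\mathcal P_n^\varepsilon\xrightarrow{\Br}\mathcal P_n^\varepsilon\xrightarrow{\Bl}\Omega_n^{k,\varepsilon}\xrightarrow{\partial}\mathcal P^\varepsilon_{n-1}\to\cdots.
\]
Here $\Br(B,L)$ is the double cover of $B$ branched along the zero locus of a transverse section of $L^k$, and $\Bl(B,L)$ is the real blow-up of $B$ along the zero locus of a transverse section of $L^{k/2}$. The image of $\partial$ is the whole torsion subgroup of $\mathcal P^\varepsilon_{n-1}$.
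\end{mainthm}

\item We compute $F^1_n$ in \S\ref{sec:warmup} and $F^0_n$ in \S\ref{sec:epin}. In \S\ref{sec:bordism} we finish the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Proposition~\ref{prop:gens} lists manifolds generating $F^\varepsilon_n$ for every $n$. For the entire bordism group we prove the following. Here $y$ generates $H^2(B\Z/k;\Z/2)$, $w_I$ is any monomial in the Stiefel--Whitney classes, and $K$ is the Klein bottle of \S\ref{sec:epin}.

\begin{mainthm}\label{thm:C}
Let $M$ represent a class in $\Omega^{k,\varepsilon}_n$.
\begin{enumerate}
\item All the numbers $\int_Mw_1w_Iy^j$ vanish if and only if $M$ is bordant to a manifold of the form $\Bl(B,L)\sqcup(K\times N)$ with $N$ spin, when $\varepsilon=0$, or of the form $\Bl(B,L)$, when $\varepsilon=1$.
\item $M$ bounds if and only if all the numbers $\int_Mw_Iy^j$ and all the twisted $\KO$-characteristic numbers $\pi^J(M)$ of \S\ref{sec:quoted} vanish.
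\end{enumerate}
\end{mainthm}

Part (b) is modeled on the detection theorems of Anderson--Brown--Peterson \cite{ABP67} and Bahri--Gilkey \cite{BG87}.

\item In \S\ref{sec:more} we allow an arbitrary additional symmetry. If $8\mid k$ and $n\le4\ell-2$, a range that includes $n=4$, Theorem~\ref{thm:extra} expresses the bordism group of the product through the mod $2$ bordism groups of the additional symmetry alone. Appendix~\ref{app:data} tabulates $\Omega_n^{k,\varepsilon}$ for $n\le15$.
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
$n$&$F^0_n$&$G^0_n$&$F^1_n$&$G^1_n$\\
\midrule
$8j$&$A_{2j}\oplus\Z/2$&$A_{2j-1}\oplus(\Z/2)^2$&$A_{2j+1}$&$A_{2j}$\\
$8j+1$&$\Z/2$&$(\Z/2)^2$&$0$&$0$\\
$8j+2$&$A^+_{2j+2}$&$A^+_{2j+1}$&$A_{2j+1}$&$A_{2j}\oplus\Z/2$\\
$8j+3$&$\Z/2$&$\Z/2$&$0$&$\Z/2$\\
$8j+4$&$A_{2j+2}$&$A_{2j+1}\oplus\Z/2$&$A_{2j+2}$&$A_{2j+1}$\\
$8j+5$&$0$&$\Z/2$&$0$&$0$\\
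$8j+6$&$A_{2j+2}$&$A_{2j+1}$&$A_{2j+2}$&$A_{2j+1}\oplus\Z/2$\\
$8j+7$&$0$&$0$&$0$&$\Z/2$\\
\bottomrule
\end{tabular}
\medskip
\caption{The groups in Theorem~\ref{thm:A}, for $j\ge0$. There are three exceptions: $G^0_0=G^0_1=0$ and $G^0_2=\Z/2$. All groups vanish for $n<0$.}
\label{tab:main}
\end{table}

\section{Preliminaries: Fermionic Symmetry, Spin Bordism and Real $K$-Theory}\label{sec:prelim}

This section fixes notation, states the known results that we use, and describes the groups \eqref{eq:A} in the form in which they will arise.

\subsection{Cyclic Time-Reversal Symmetries}\label{sec:sym}

Let $L\to\CP^\infty$ be the universal complex line bundle and let $c=c_1(L)$. We use the same letters for their pullbacks. We take the circle bundle $S(L^k)$ as our model of $B\Z/k$. Then $H^*(B\Z/k;\Z/2)=\Z/2[x,y]/(x^2)$, where $|x|=1$ and $y=c\bmod2$. The squaring map
\[
q\colon L^{k/2}\to L^k,\qquad v\mapsto v\otimes v,
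\]
restricts to a connected double cover $S(L^{k/2})\to S(L^k)$. Let $\sigma$ be the associated real line bundle, so that $w_1(\sigma)=x$. Equivalently, $S(L^k)$ is the real projective bundle of $L^{k/2}$ and $\sigma$ is its tautological line bundle.

\begin{defn}
$\Omega^{k,\varepsilon}_n$ is the bordism group of closed $n$-manifolds $M$ with a map $f\colon M\to B\Z/k$ and a spin structure on $TM\oplus f^*(\sigma\oplus\varepsilon L)$.
\end{defn}

The bundle $\sigma\oplus\varepsilon L$ has $w_1=x$ and $w_2=\varepsilon y$. In the language of \cite[\S2]{DYY} this is the fermionic symmetry $(\Z/k,x,\varepsilon y)$. Its full symmetry group is $\Z/k^T\times\Z/2^f$ for $\varepsilon=0$ and $\Z/(2k)^{Tf}$ for $\varepsilon=1$.

Put $W=\varepsilon(L-2)$, a virtual real bundle of rank zero, and define Thom spectra
\[
X^\varepsilon=(B\Z/k)^{W+\sigma-1},\qquad P^\varepsilon=(\CP^\infty)^W.
\]
We omit $\varepsilon$ when both values are allowed. The Pontrjagin--Thom construction gives $\Omega_n^{k,\varepsilon}=\MSpin_n(X^\varepsilon)$ and $\mathcal P^\varepsilon_n=\MSpin_n(P^\varepsilon)$. A class in $\mathcal P_n^\varepsilon$ is represented by a pair $(B,L)$ with a spin structure on $TB\oplus\varepsilon L$.

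The spectrum $P$ has one cell in each even nonnegative dimension. If $U$ is its Thom class, then
\begin{equation}\label{eq:Sq}
\Sq^2(Uc^d)=(d+\varepsilon)\,Uc^{d+1}.
\end{equation}

Let $\Lambda$ be $\MSpin$ or $\ko$, and let $R$ be a $\Lambda$-module. The ring $\Lambda^0(\CP^\infty)$ acts on $R\wedge P$ by cap product, naturally in $R$. A class that vanishes on a point is nilpotent on each $\CP^N$. It therefore acts locally nilpotently on $R_n(P)$, and nilpotently if $R$ is connective.

\subsection{Spin Bordism and Real $K$-Theory}\label{sec:quoted}

Let $\ko\langle m\rangle$ be the $m$-connective cover of $\KO$, and write $E=\ko\langle2\rangle$. We use the following standard facts.

\begin{enumerate}
\item[(K1)] (Anderson--Brown--Peterson \cite{ABP67}.) There is a $2$-local equivalence
\[
\MSpin\longrightarrow\bigvee_J\ko\langle n_J\rangle\vee\bigvee_i(\Sigma^iH\Z/2)^{\vee z_i}.
\]
Here $J$ runs over the partitions with no part equal to $1$. If $|J|=2i$, then $n_J=8i$ and the summand is $\Sigma^{8i}\ko$. If $|J|=2i+1$, then $n_J=8i+2$ and the summand is $\Sigma^{8i}E$. The $J$-th component lifts the $\KO$-Pontrjagin class $\pi^J\colon\MSpin\to\KO$. For empty $J$ it is the Atiyah--Bott--Shapiro orientation \cite{ABS}, which is multiplicative. We write $\pi^J(M)\in\KO_n(X)$ for the image of $[M]\in\MSpin_n(X)$.

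\item[(K2)] (See \cite{Fujii}.) We have $\ko^0(\CP^\infty)=\KO^0(\CP^\infty)=\Z[[t]]$, where $t=L_\R-2$. The Chern character of the complexification is injective on this ring, and $\ch t=2\cosh c-2$. If $m$ is even, then $t^m=0$ in $\KO^0(\CP^{2m-1})$.

\item[(K3)] (Bott, Wood; see \cite{BG10}.) There are compatible equivalences $\ko\wedge C\eta\simeq\ku$ and $\KO\wedge C\eta\simeq\KU$. Multiplication by $\eta$ is onto $\ko_{8j+1}=\Z/2$ and onto $\ko_{8j+2}=\Z/2$. Complexification has index $1$ on $\pi_{8j}$ and index $2$ on $\pi_{8j+4}$. Realification $r\colon\KU\to\KO$ is a $\KO$-module map and is onto on $\pi_{8j+2}$. The $k$-invariant joining $\pi_0\ko$ to $\pi_1\ko$ is reduction mod $2$ followed by $\Sq^2$. The one joining $\pi_1\ko$ to $\pi_2\ko$ is $\Sq^2$.

\item[(K4)] (See \cite{AT}.) Let $\Sph/2$ be the mod $2$ Moore spectrum. If $\kappa\in R_n(\Sph/2)$ has boundary $a\in\pi_{n-1}R$, then $2\kappa$ is the image of $\eta a\in\pi_nR$.
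\end{enumerate}

\subsection{The Groups $A_m$ and $A_m^+$}

Define the monic polynomial $\rho_d\in\Z[t]$ of degree $d$ by
\[
\rho_d(z+z^{-1}-2)=z^d+z^{-d},
\]
and put $\rho=\rho_{k/4}$. For example, $\rho_1=2+t$ and $\rho_2=2+4t+t^2$. In general $\rho_d\equiv2+d^2t\bmod t^2$.

\begin{lem}\label{lem:A}
The ring $\Z[t]/(t^m,\rho)$ has order $2^m$, its ideals $(2)$ and $(t^\ell)$ are equal, and its additive group is $A_m$, with the $i$-th summand generated by $t^i$. With this identification, for $m\ge1$,
\[
A_m^+\cong(A_m\oplus\Z\kappa)/\langle2\kappa-t^{m-1}\rangle .
\]
\end{lem}

\begin{proof}
Multiplication by $\rho$ on $\Z[t]/(t^m)$ is triangular with diagonal entries $2$. This gives the order. Write $k/4=\ell a$ with $a$ odd. The quotient $(z^{\ell a}+z^{-\ell a})/(z^\ell+z^{-\ell})$ is a symmetric integral Laurent polynomial with value $1$ at $z=1$. Hence $\rho$ is $\rho_\ell$ times a unit of $\Z[t]/(t^m)$.

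Since $\ell$ is a power of $2$, we have $\rho_\ell=t^\ell+2u(t)$ with $u(0)=1$. So $(2)=(t^\ell)$ in the quotient ring. That ring is generated additively by $1,t,\dots,t^{\ell-1}$, and $t^i$ is killed by $2^{\lceil(m-i)/\ell\rceil}$. These exponents add up to $m$, so counting orders shows that there are no further relations.

If $m>\ell$, then $t^{m-1}=2v$ for some $v\in A_m$, and $\kappa-v$ generates a complement of $A_m$ of order $2$. If $m\le\ell$, then $A_m$ is a $\Z/2$-vector space with basis $1,\dots,t^{m-1}$, and $\kappa$ has order $4$.
\end{proof}

The Eisenstein polynomial $\rho_\ell$ is the minimal polynomial of $\zeta+\zeta^{-1}-2$. This gives the cyclotomic description of $A_m$ stated in the introduction.

\section{Branched Covers, Real Blow-ups and an Exact Triangle}\label{sec:triangle}

In this section we exhibit $\MSpin\wedge X$ as the cofiber of a self-map of $\MSpin\wedge P$, and then describe the maps on manifolds. This proves all of Theorem~\ref{thm:B} except its last sentence.

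\subsection{The Cofiber Sequence}

Put $P'=(\CP^\infty)^{W+L^{k/2}-2}$ and $P''=(\CP^\infty)^{W+L^k-2}$. The squaring map is proper on fibers, so it induces $q\colon P'\to P''$.

\begin{lem}\label{lem:cofiber}
There is a cofiber sequence
\begin{equation}\label{eq:cofiber}
P'\xrightarrow{q}P''\xrightarrow{\beta}X\xrightarrow{\delta}\Sigma P'.
\end{equation}
Up to sign, $\beta$ is the composite of the boundary map $P''\to\Sigma^{-1}S(L^k)^W$ with the map induced by the zero section of $\sigma$. The same holds over every $\CP^N\subset\CP^\infty$, compatibly with the inclusions.
\end{lem}

\begin{proof}
Consider the maps $S(L^{k/2})^W\to S(L^k)^W\to(\CP^\infty)^W$. The first map, the second map and their composite are induced by the projections of the sphere bundles of $\sigma$, $L^k$ and $L^{k/2}$. Their cofibers are therefore $\Sigma X$, $\Sigma^2P''$ and $\Sigma^2P'$. The squaring map of disk bundles extends the double cover and covers the identity of $\CP^\infty$, so the induced map $\Sigma^2P'\to\Sigma^2P''$ is $q$. The cofiber sequence of a composite is then $\Sigma X\to\Sigma^2P'\to\Sigma^2P''\to\Sigma^2X$, with last map as described. Desuspending twice gives \eqref{eq:cofiber}.
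\end{proof}

The map $q$ has degree $2$ on each fiber. Hence $H_*(X;\Z[1/2])=0$, and the groups $\Omega_n^{k,\varepsilon}$ are finite $2$-groups. Over a point of $\CP^\infty$, the sequence \eqref{eq:cofiber} is
\begin{equation}\label{eq:moore}
\Sph\xrightarrow{2}\Sph\to(S^1)^{\sigma-1}=\Sph/2 .
\end{equation}

\begin{prop}\label{prop:triangle}
There is a class $\tilde\rho\in\MSpin^0(\CP^\infty)$, restricting to $2$ on a point, and a cofiber sequence
\[
\MSpin\wedge P\xrightarrow{\tilde\rho\,\cap}\MSpin\wedge P\longrightarrow\MSpin\wedge X .
\]
The image of $\tilde\rho$ in $\ko^0(\CP^\infty)$ is $\rho(t)$. For every $\ko$-module $R$ there is likewise a cofiber sequence
\[
R\wedge P\xrightarrow{\rho(t)\,\cap}R\wedge P\longrightarrow R\wedge X,
\]
natural in $R$. These sequences are compatible with $\MSpin\to\ko$ and with restriction to $\CP^N$.
\end{prop}

\begin{proof}
Since $k/2$ is even, $L^{k/2}$ and $L^k$ have spin structures, which are unique. Let $U'$ and $U''$ be their Thom classes in $\MSpin$-cohomology. By the Thom isomorphism, $q^*U''=\tilde\rho\,U'$ for a unique class $\tilde\rho$. It restricts to the degree of $q$ on a point. Capping with $U'$ and $U''$ gives equivalences
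\[
\MSpin\wedge P'\simeq\MSpin\wedge P\simeq\MSpin\wedge P''.
\]
Because $q$ is a fiberwise map, $(U''\cap{})\circ q=(q^*U'')\cap{}=(\tilde\rho\cap{})\circ(U'\cap{})$. Smashing \eqref{eq:cofiber} with $\MSpin$ now gives the first sequence. The images of $U'$ and $U''$ in $\ko$-cohomology give the second, with the image $\bar\rho$ of $\tilde\rho$ in place of $\rho(t)$.

To identify $\bar\rho$, restrict $q^*U''=\bar\rho\,U'$ to the zero section. The $\ko$-Euler class of a spin $2$-plane bundle with ordinary Euler class $u$ has Chern character $2\sinh(u/2)$, up to a universal sign. So
\[
\ch\bar\rho=\frac{\sinh(kc/2)}{\sinh(kc/4)}=2\cosh(kc/4)=\ch\rho(t),
\]
and $\bar\rho=\rho(t)$ by (K2).
\end{proof}

\begin{cor}\label{cor:ses}
Let $R$ be a connective $\ko$-module. If the torsion subgroup of $R_{n-1}(P)$ has order at most $2$, there is a short exact sequence
\begin{equation}\label{eq:ses}
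0\to R_n(P)/\rho\to R_n(X)\xrightarrow{\partial}\Tors R_{n-1}(P)\to0 .
\end{equation}
\end{cor}

\begin{proof}
The operator $\rho$ on $R_{n-1}(P)$ is $2$ plus a nilpotent operator. So it is injective modulo torsion, and it is zero on a torsion subgroup of order at most $2$. Its kernel is therefore the torsion subgroup.
\end{proof}

\subsection{The Maps on Manifolds}

Let $(B,L)$ represent a class in $\mathcal P^\varepsilon_n$. The corresponding classes in $\MSpin_n(P')$ and $\MSpin_n(P'')$ are represented by the disk bundles $D(L^{k/2})$ and $D(L^k)$ over $B$, relative to their boundaries. In the other direction, the Thom isomorphism takes a transverse preimage of the zero section.

Choose a small section $w$ of $L^k\to B$ transverse to zero. Its graph is isotopic to the zero section. It is transverse to $q$, because $q$ is a local diffeomorphism where $v\ne0$, and the derivative of $w$ is onto where $w=0$. So $\tilde\rho\cap[B,L]$ is represented by
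\[
\Br(B,L)=\{(b,v)\in L^{k/2}: v\otimes v=w(b)\},
\]
with the pullback of $L$. This is the double cover of $B$ branched along $w^{-1}(0)$.

By Lemma~\ref{lem:cofiber}, $\beta$ takes $[B,L]$ first to the circle bundle $S(L^k)$ over $B$, and then to the zero locus of a transverse section of $\sigma$. The second step is the Smith homomorphism \cite{Smith}. We normalize the overall sign by this description. Regard a point of $S(L^k)$ as a pair $(b,\lambda)$ with $\lambda\subset L^{k/2}_b$ a real line. Choose a section $w'$ of $L^{k/2}$ transverse to zero. Projecting $\sqrt{-1}\,w'(b)$ orthogonally onto $\lambda$ defines a section of $\sigma$, whose zero locus is
\[
\Bl(B,L)=\{(b,\lambda):w'(b)\in\lambda\}.
\]
This section is transverse to zero: vary $\lambda$ if $w'(b)\neq0$, and vary $b$ if $w'(b)=0$. Its zero locus is the real blow-up of $B$ along $(w')^{-1}(0)$. When $L$ is trivial we may take $w'$ nowhere zero, and $\Bl(B,L)$ is $B$ with the trivial $\Z/k$-bundle.

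\section{Warmup: $\Z/(2k)^{Tf}$}\label{sec:warmup}

By Corollary~\ref{cor:ses}, our task is to find the $\Z[t]$-module structure of $\ko_*(P)$. We begin with $\varepsilon=1$, where there is no torsion. The following manifolds serve for both values of $\varepsilon$.

\begin{defn}
For $n=2d\ge0$, let $Y_n^\varepsilon$ be a smooth quadric in $\CP^{d+1}$ if $d\equiv\varepsilon\bmod2$, and let it be $\CP^d$ otherwise. Let $L$ be the hyperplane bundle. Write $g_n\in\ko_n(P^\varepsilon)$ for the class of $(Y_n^\varepsilon,L)$.
\end{defn}

The first Chern classes of the quadric and of $\CP^d$ are $dc$ and $(d+1)c$. So $TY^\varepsilon_n\oplus\varepsilon L$ is spin, as required. The number $\int c^d$ is $2$ for the quadric and $1$ for $\CP^d$.

\begin{prop}\label{prop:P1}
For $n$ odd, $\ko_n(P^1)=0$. For $n\ge0$ even, $\ko_n(P^1)\cong\Z[t]/(t^m)$ with generator $g_n$, where $m=\lfloor n/4\rfloor+1$.
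\end{prop}

\begin{proof}
By \eqref{eq:Sq}, the $(4i+2)$-skeleta filter $P^1$ with quotients $\Sigma^{4i}C\eta$ for $i\ge0$. By (K3), $\ko_n(\Sigma^{4i}C\eta)=\ku_{n-4i}$. These groups vanish in odd degrees, so all connecting maps are zero. Hence $\ko_n(P^1)$ is zero for $n$ odd and free abelian of rank $m$ for $n$ even.

Pairing with the complex $K$-theory Thom class of $L$ defines $\mathrm{ind}\colon\ko_n(P^1)\to\KU_n=\Z$, with
\begin{equation}\label{eq:ind}
\mathrm{ind}(t^i[B,L])=\int_B\hat A(B)\,e^{c/2}(2\cosh c-2)^i .
\end{equation}
Thus $\mathrm{ind}(t^ig_n)=0$ for $i\ge m$. If $n=4m-4$, then $Y^1_n$ is a projective space and $\mathrm{ind}(t^{m-1}g_n)=\int c^{2m-2}=1$. If $n=4m-2$, then $Y_n^1$ is a quadric and $\mathrm{ind}(t^{m-1}g_n)=\frac12\int c^{2m-1}=1$.

Consider the map $\ko_n(P^1)\to\Z^m$ given by $a\mapsto(\mathrm{ind}(t^ia))_{0\le i<m}$. By these values it carries $g_n,tg_n,\dots,t^{m-1}g_n$ to a basis. It is a surjection between free abelian groups of equal rank, hence an isomorphism. It sends $t^mg_n$ to zero, so $t^mg_n=0$.
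\end{proof}

Corollary~\ref{cor:ses} and Lemma~\ref{lem:A} now give one column of Table~\ref{tab:main}.

\begin{cor}\label{cor:F1}
$\ko_n(X^1)\cong F^1_n$ for all $n$.
\end{cor}

For example, $\Omega_4^{k,1}$ is $\Z/4$, generated by $\Bl(\CP^2,L)$, when $k\equiv4\bmod8$. It is $\Z/2\oplus\Z/2$ when $8\mid k$.

\section{$\Z/k^T\times\Z/2^f$}\label{sec:epin}

We now take $\varepsilon=0$. The new feature is that the coefficient groups $\ko_n$ contribute. Let $b_n\in\ko_n(P^0)$ be the image of a generator of $\ko_n$ under the inclusion of a point. When $4\mid n$ we choose the generator with positive complexification.

\begin{prop}\label{prop:P0}
For $n$ odd, $\ko_n(P^0)=\ko_n$. For $j\geq 0$ there are isomorphisms of $\Z[t]$-modules
\begin{align*}
\ko_{8j}(P^0)&\cong\langle g,b\mid tb=0,\ t^{2j}g=2b\rangle,\\
\ko_{8j+2}(P^0)&\cong\Z[t]/(t^{2j+2},2t^{2j+1})\cdot g,&&\text{with } b=t^{2j+1}g,\\
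\ko_{8j+4}(P^0)&\cong\Z[t]/(t^{2j+2})\cdot g,&&\text{with } b=t^{2j+1}g,\\
\ko_{8j+6}(P^0)&\cong\Z[t]/(t^{2j+2})\cdot g.
\end{align*}
Here $g$ and $b$ stand for $g_n$ and $b_n$ in the relevant degree.
\end{prop}

\begin{proof}
Since $S(L)$ is contractible, the zero section of $L$ gives a cofiber sequence $\Sph\to P^0\to\Sigma^2P^1$. It is compatible with cap products. The first map is split by the projection $\pi$ to a point. So there is an exact sequence of $\Z[t]$-modules
\[
0\to\ko_n\to\ko_n(P^0)\to\ko_{n-2}(P^1)\to0,
\]
in which $t$ acts by zero on $\ko_n$. With Proposition~\ref{prop:P1}, this proves the claim for $n$ odd.

Let $n$ be even and put $m=\lfloor(n+2)/4\rfloor$. The surjection takes $Y_n^0$ to a smooth hyperplane section, which is $Y^1_{n-2}$ (and is empty if $n=0$). By Proposition~\ref{prop:P1}, $\ko_n(P^0)$ is obtained from $\ko_n$ by adjoining the generator $g_n$, subject to the single relation
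\[
t^mg_n=\pi_*(t^mg_n)=\langle t^m,g_n\rangle\in\ko_n .
\]
It remains to evaluate this pairing. If $n\equiv6\bmod8$, then $\ko_n=0$.

If $4\mid n$, then $Y_n^0$ is a quadric and the complexification of the pairing is $\int c^{2m}=2$. By (K3) the pairing is $2b_n$ for $n=8j$, and $b_n$ for $n=8j+4$.

If $n=8j+2$, then $Y_n^0=\CP^{4j+1}$ and $m=2j+1$. Put $\xi=(L-1)(L+L^{-1}-2)^{2j}\in\KU^0(\CP^\infty)$. Since $r$ is a $\KO$-module map and $r(L-1)=t$, we have $t^m=r(\xi)$ and $\langle t^m,g_n\rangle=r\langle\xi,g_n\rangle$. Now $\langle\xi,g_n\rangle=\int c^{4j+1}=1$, so the pairing is $b_n$ by (K3).
\end{proof}

\begin{thm}\label{thm:F0}
$\ko_n(X^0)\cong F^0_n$ for all $n$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:P0}, the torsion in $\ko_*(P^0)$ consists of the classes $b_{8j+1}$ and $b_{8j+2}$. So \eqref{eq:ses} applies. We use the following three quotients:
\begin{equation}\label{eq:quotients}
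\begin{aligned}
\big(\Z[t]/(t^m)\big)/\rho&\cong A_m,\\
\big(\Z[t]/(t^m,2t^{m-1})\big)/\rho&\cong A_m,\\
\langle g,b\mid tb=0,\ t^mg=2b\rangle/\rho&\cong A_m\oplus\Z/2 .
\end{aligned}
\end{equation}
The second holds because $\rho t^{m-1}\equiv2t^{m-1}\bmod t^m$. In the third, $\rho b=2b$, so the relations become $tb=2b=0$ and $t^mg=\rho g=0$.

Unless $n=8j+2$, one end of \eqref{eq:ses} vanishes and we read off $F^0_n$. For $n=8j+2$ the sequence is
\[
0\to A_{2j+2}\to\ko_{8j+2}(X^0)\to\Z/2\cdot b_{8j+1}\to0 .
\]
Compare it with the sequence for \eqref{eq:moore}. The generator of $\ko_{8j+1}$ is the boundary of a class in $\ko_{8j+2}(\Sph/2)$. The image $\kappa$ of that class in $\ko_{8j+2}(X^0)$ has $\partial\kappa=b_{8j+1}$. By (K4), $2\kappa$ is the image of $\eta b_{8j+1}=b_{8j+2}=t^{2j+1}g$. Lemma~\ref{lem:A} identifies the extension with $A^+_{2j+2}$.
\end{proof}

The class $\kappa$ in degree $2$ has a familiar representative. Let $K$ be the Klein bottle, mapped to $B\Z/k$ by its projection onto a circle, which we take to be a fiber of $S(L^k)\to\CP^\infty$. Give it an epin$[k]$ structure for which the fiber of $K\to S^1$ is the nonbounding spin circle $\Snb$. The boundary map of \eqref{eq:moore} takes the preimage of a regular value in $S^1$. So for every closed spin manifold $N$,
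\begin{equation}\label{eq:klein}
\partial[K\times N]=[\Snb\times N]=\eta[N].
\end{equation}

\begin{exm}\label{ex:four}
In degree $4$ we have $Y^0_4=S^2\times S^2$, and $b_4=tg_4$ is the class of the K3 surface. It has order $2$ in $A_2$. The relation $\rho g_4=0$ reads
\[
2\,[\Bl(S^2\times S^2,L)]=(k/4)^2\,[\mathrm{K3}],
\]
which explains the two cases of \eqref{eq:DYY}. More generally, by Lemma~\ref{lem:A}, the class $b_{8j+4}$ is nonzero in $\ko_{8j+4}(X^0)$, and it is divisible by $2^a$ exactly when $a\ell\le2j+1$.
\end{exm}

\section{From $K$-Theory to Bordism}\label{sec:bordism}

In this section we treat the remaining summands of (K1) and prove Theorem~\ref{thm:A}. We then turn to generators and invariants.

\subsection{Computing $\Omega_n^{k,\varepsilon}$}

Let $\theta\colon E_n(P)\to H_{n-2}(P;\Z/2)$ and $h\colon\ko_n(P)\to H_n(P;\Z)$ be induced by the truncations $E\to\Sigma^2H\Z/2$ and $\ko\to H\Z$. Both truncations are $\ko$-module maps, so $\theta$ and $h$ are $\Z[t]$-linear. For $n$ even, put
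\[
I_n=\ker h\subset\ko_n(P),\qquad T_n=\ker\big(E_n(P)\to\ko_n(P)\big).
\]

\begin{prop}\label{prop:E}
For $n$ odd, $E_n(P^1)=0$ and $E_n(P^0)=\pi_nE$. For $n>0$ even, the following hold.
\begin{enumerate}
\item $T_n\cong\Z/2$ if $n+2\varepsilon\equiv0\bmod4$, and $T_n=0$ otherwise.
\item $\theta$ is injective on $T_n$, and $E_n(P)\cong I_n\oplus T_n$ as $\Z[t]$-modules.
\item $I_n$ is the submodule generated by $tg_n$ and, when $\varepsilon=0$, by $b_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q=\tau_{\le1}\ko$ be the cofiber of $E\to\ko$. By (K3), the only differential in the Atiyah--Hirzebruch spectral sequence for $Q_*(P)$ is reduction mod $2$ followed by the dual of $\Sq^2$. By \eqref{eq:Sq}, for $d\ge1$ we get:
\begin{itemize}
\item if $d\equiv\varepsilon\bmod2$, then $Q_{2d}(P)$ has index $2$ in $H_{2d}(P;\Z)$ and $Q_{2d+1}(P)=\Z/2$;
\item otherwise, $Q_{2d}(P)=H_{2d}(P;\Z)$ and $Q_{2d+1}(P)=0$.
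\end{itemize}
In both cases $g_{2d}$ maps to a generator of $Q_{2d}(P)$, since $\int c^d$ is $2$ in the first case and $1$ in the second. Hence $E_n(P)\to\ko_n(P)$ is injective for $n$ odd. Propositions~\ref{prop:P1} and~\ref{prop:P0}, together with $E_1(P)=0$, now give the claim for $n$ odd.

Let $n=2d>0$. The image of $E_n(P)$ in $\ko_n(P)$ is $I_n$, because $Q_n(P)\subset H_n(P;\Z)$. The map $\ko_{n+1}(P)\to Q_{n+1}(P)$ is zero, because its source comes from the bottom cell and $\pi_{n+1}Q=0$. So $T_n\cong Q_{n+1}(P)$, which proves (1).

Suppose $T_n\ne0$. The composite
\[
H_n(P;\Z/2)\xrightarrow{\cong}Q_{n+1}(P)\to E_n(P)\xrightarrow{\theta}H_{n-2}(P;\Z/2)
\]
is induced by the $k$-invariant joining $\pi_1\ko$ to $\pi_2\ko$. It is therefore dual to $\Sq^2$ on $H^{n-2}(P;\Z/2)$. This is nonzero by \eqref{eq:Sq}, since $d-1+\varepsilon$ is odd. Thus $\theta$ maps $T_n$ isomorphically onto $\Z/2$, and $\ker\theta$ is a complementary submodule. This proves (2).

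Finally, $t$ acts nilpotently on $H_n(P;\Z)=\Z$, hence by zero, and $h(b_n)=0$. So $I_n$ contains the submodule in (3). The quotient of $\ko_n(P)$ by that submodule is generated as a group by $g_n$, and $h(g_n)$ has infinite order. This proves (3).
\end{proof}

\begin{prop}\label{prop:G}
$E_n(X^\varepsilon)\cong G_n^\varepsilon$ for all $n$.
\end{prop}

\begin{proof}
We have $E_n(P)=0$ for $n\le1$. For $n>0$ even, Proposition~\ref{prop:E}(3) shows that $I_n$ is presented like $\ko_n(P)$, with generator $tg_n$ in place of $g_n$ and with the exponent $m$ in \eqref{eq:quotients} lowered by one. The torsion in $E_*(P)$ is therefore as follows. For $\varepsilon=1$ it consists of the groups $T_{4i+2}$ with $i\ge0$. For $\varepsilon=0$ it consists of the groups $T_{4i}$ with $i\ge1$, the groups $\pi_{8j+1}E$ with $j\ge1$, and the groups $\pi_{8j+2}E$ with $j\ge0$. It has order at most $2$ in each degree, so \eqref{eq:ses} applies.

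Whenever one end of \eqref{eq:ses} vanishes, \eqref{eq:quotients} gives the entry of Table~\ref{tab:main}, including the three exceptions. Both ends are nonzero only if $\varepsilon=0$ and $n$ is $8j+1$ or $8j+2$ with $j\ge1$.

For $n=8j+1$ the sequence is $0\to\pi_nE\to E_n(X^0)\to T_{8j}\to0$. The map to $\ko_n(X^0)=\Z/2\cdot b_n$ is an isomorphism on $\pi_nE$. So the sequence splits and the group is $(\Z/2)^2$.

For $n=8j+2$ the sequence is $0\to A_{2j+1}\to E_n(X^0)\to\pi_{8j+1}E\to0$. Here $\eta$ times the generator of $\pi_{8j+1}E$ is $b_n=t^{2j}(tg_n)$. As in Theorem~\ref{thm:F0}, comparison with \eqref{eq:moore} and (K4) give a lift $\kappa$ of that generator with $2\kappa=t^{2j}\in A_{2j+1}$. So the group is $A^+_{2j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $H_*(X;\Z[1/2])=0$, the map in (K1) becomes an equivalence after smashing with $X$. Its target has $p(2i)$ summands $\Sigma^{8i}\ko$ and $p(2i+1)$ summands $\Sigma^{8i}E$. Their contributions are given by Corollary~\ref{cor:F1}, Theorem~\ref{thm:F0} and Proposition~\ref{prop:G}. A summand $\Sigma^iH\Z/2$ contributes $H_{n-i}(B\Z/k;\Z/2)$, which is $\Z/2$ for every $n\ge i$.
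\end{proof}

\begin{cor}\label{cor:dependence}
The graded groups $\Omega_*^{\EPin[k]}$ and $\Omega_*^{\EPin[k']}$ are isomorphic if and only if $k$ and $k'$ have the same $2$-adic valuation. If $k$ has the smaller valuation, they first differ in degree $4$ when $\ell=1$, and in degree $4\ell+2$ when $\ell\ge2$.
\end{cor}

\begin{proof}
The groups depend only on $\ell$. Suppose the value for $k'$ is $\ell'\ge2\ell$. If $\ell=1$, the groups $A_2$ differ, while $A_2^+\cong\Z/4\oplus\Z/2$ for both.

Let $\ell\ge2$. For $m\le\ell$, the groups $A_m$ and $A_m^+$ are the same for $\ell$ and $\ell'$. In degrees up to $4\ell+2$, the only summand with $m>\ell$ is $F^0_{4\ell+2}=A^+_{\ell+2}$. This group needs $\ell+1$ generators for $k$, and $\ell+2$ generators for $k'$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
The group $\mathcal P_n=\MSpin_n(P)$ has no odd torsion, because $P$ has only even cells and $\MSpin_*[1/2]$ is torsion-free and concentrated in even degrees. Let $r_n$ be its rank, $\tau_n$ the order of its torsion subgroup, and $\nu_n$ the order of the kernel of $\Br$ on it.

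The operator $\Br$ is $2$ plus a nilpotent operator, so it has determinant $2^{r_n}$ modulo torsion. Hence its kernel is torsion and its cokernel has order $2^{r_n}\nu_n$. This gives $|\Omega^{k,\varepsilon}_n|=2^{r_n}\nu_n\nu_{n-1}$.

Now apply the same count to $\rho$ on each summand of (K1). There the kernel is the whole torsion subgroup, by \eqref{eq:ses} for $R=\ko$, $E$ and $H\Z/2$. This gives $|\Omega_n^{k,\varepsilon}|=2^{r_n}\tau_n\tau_{n-1}$. Since $\nu_i\le\tau_i$ for all $i$, we conclude that $\nu_n=\tau_n$.
\end{proof}

\subsection{Manifold Generators}

Let $\Bt$ be a closed spin $8$-manifold with $\hat A$-genus $1$. Put $Y^\varepsilon_{n,0}=Y_n^\varepsilon$. Let $Y^\varepsilon_{n,i+1}$ be the double cover of $Y^\varepsilon_{n,i}$ branched along the zero locus of a transverse section of $L^4$, equipped with the pullback of $L$. This is the operation $\Br$ for $k=4$.

\begin{prop}\label{prop:gens}
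The group $F_n^\varepsilon\cong\ko_n(X^\varepsilon)$, which is all of $\Omega_n^{k,\varepsilon}$ for $n\le7$, is generated by the classes of the following manifolds:
\begin{enumerate}
\item if $n$ is even, the real blow-ups $\Bl(Y_{n,i}^\varepsilon,L)$ for $0\le i<\ell$;
\item if $\varepsilon=0$ and $n=8j$, $8j+1$, $8j+2$ or $8j+3$, the product of $\Bt^j$ with a point, $\Snb$, $K$ or $K\times\Snb$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:triangle} for $k=4$, the pair $(Y^\varepsilon_{n,i},L)$ represents $(2+t)^ig_n$. For $0\le i<\ell$ these classes span the same group as the classes $t^ig_n$. By Lemma~\ref{lem:A} they generate the image of $\Z[t]g_n$ in $\ko_n(X)$. By \eqref{eq:ses}, the only other generators needed are $b_{8j}$, $b_{8j+1}$, and classes with boundaries $b_{8j+1}$ and $b_{8j+2}$, all for $\varepsilon=0$. By \eqref{eq:klein}, the manifolds in (2) supply them.
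\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
We first show that the numbers $\int_Mw_1w_Iy^j$ all vanish if and only if $\partial[M]$ has zero Hurewicz image in $H_{n-1}(\MSpin\wedge P;\Z/2)$. The map $\partial$ is $1\wedge\delta$ followed by a Thom equivalence. In \eqref{eq:cofiber}, $q^*=0$ on mod $2$ cohomology, and $P'$ and $P''$ have only even cells. So $\delta^*$ is injective, and its image is the odd-degree part $Ux\cdot\Z/2[y]$ of $H^*(X;\Z/2)$, where $U$ is now the Thom class of $X$. Thus the Hurewicz image vanishes exactly when all the numbers
\[
\int_Mx\,y^j\,w_I(-TM-\sigma-\varepsilon L)
\]
vanish. On $M$ we have $x=w_1$ and $x^2=0$, and $w(\sigma\oplus\varepsilon L)$ is a polynomial in $x$ and $y$. So these numbers and the numbers $\int_Mw_1w_Iy^j$ are linear combinations of each other.

We have $\partial\circ\Bl=0$, and multiples of $\eta$ have zero Hurewicz image. With \eqref{eq:klein}, this shows that the numbers vanish on the manifolds in the statement.

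Conversely, suppose the numbers vanish. Decompose the torsion class $\partial[M]$ by (K1). Each component has zero Hurewicz image. A class that maps nontrivially to the homotopy of some $\Sigma^iH\Z/2\wedge P$ under a map of spectra has nonzero Hurewicz image. This applies to the nonzero elements of the Eilenberg--Mac Lane summands. Through $\theta$, it also applies to the nonzero elements of the groups $T_i$ and of $E_2(P)$.

We listed the torsion of $\ko_*(P)$ and $E_*(P)$ above. If $\varepsilon=1$, no other torsion remains, so $\partial[M]=0$ and $[M]$ lies in the image of $\Bl$. If $\varepsilon=0$, every remaining torsion class is $\eta$ times a class on the bottom cell. So $\partial[M]=\eta[N]$ for some spin manifold $N$. By \eqref{eq:klein}, $[M]-[K\times N]$ then lies in the image of $\Bl$.
\end{proof}

\subsection{Complete Invariants}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
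Every mod $2$ cohomology class of $\MSpin\wedge X$ evaluates on $M$ to a sum of numbers $\int_Mw_Iy^j$. By (K1), it therefore suffices to show that the $\ko$-module maps
\[
\ko\to\KO\qquad\text{and}\qquad E\to\ko\vee\Sigma^2H\Z/2
\]
are injective on the homology of $X$. Call either map $R\to R'$. By Proposition~\ref{prop:triangle}, it is enough that $R_n(P)\to R'_n(P)$ be injective for all $n\ge0$ and remain injective modulo $\rho$. We will use one observation: an injection with torsion-free cokernel remains injective modulo $\rho$. This follows from the snake lemma, since $\rho$ is injective on a torsion-free module on which $t$ is locally nilpotent.

For $\ko\to\KO$, use the splitting $P^0\simeq\Sph\vee\Sigma^2P^1$ and the filtration in the proof of Proposition~\ref{prop:P1}. On the pieces we get the maps $\ko_n\to\KO_n$ with $n\ge0$, and the maps $\ku_i\to\KU_i$. Each is an isomorphism or the map $0\to\Z$. So $\ko_n(P)\to\KO_n(P)$ is injective with torsion-free cokernel.

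The second map is injective on $E_n(P)$ by Proposition~\ref{prop:E}. For $n$ odd, $\rho$ acts by zero on source and target. For $n>0$ even, $E_n(P)/\rho=I_n/\rho\oplus T_n$. The first summand injects into $\ko_n(P)/\rho$, because $\ko_n(P)/I_n\subset H_n(P;\Z)$ is torsion-free. The second maps to zero there, and it injects into $H_{n-2}(P;\Z/2)$, on which $\rho$ acts by zero.
\end{proof}

The anomalies themselves can be written down in the following degrees, which include $n=4$.

\begin{prop}\label{prop:characters}
Suppose that $\varepsilon=0$ and $n\equiv4\bmod8$, or that $\varepsilon=1$ and $n$ is even. Put $\gamma=\frac12$ in the first case and $\gamma=e^{c/2}$ in the second, and let $m=\lfloor n/4\rfloor+1$. The formula
\[
\chi_f(\Bl(B,L))=\exp\left(2\pi\sqrt{-1}\int_B\gamma\,\hat A(B)\,\frac{f(2\cosh c-2)}{2\cosh(kc/4)}\right)
\]
defines an isomorphism $f\mapsto\chi_f$ from $\Z[t]/(t^m,\rho)$ to the character group of $\ko_n(X^\varepsilon)$.
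\end{prop}

\begin{proof}
In these degrees $\ko_n(X)=\ko_n(P)/\rho$ and $\ko_n(P)=\Z[t]/(t^m)\cdot g_n$. The homomorphism $\mu[B,L]=\int_B\gamma\hat A(B)$ is integer-valued on $\ko_n(P)$, and $\mu(t^{m-1}g_n)=1$, by the proofs of Propositions~\ref{prop:P1} and~\ref{prop:P0}. So the pairing $(f,a)\mapsto\mu(fa)$ between $\Z[t]/(t^m)$ and $\ko_n(P)$ is unimodular.

The operator $\rho$ is invertible rationally, and the integral in the statement is $\mu(\rho^{-1}f\,[B,L])$. Modulo $\Z$ it depends only on $f$ and $[B,L]$ modulo $\rho$. If it is always an integer, then $\rho^{-1}f\in\Z[t]/(t^m)$ by unimodularity. So $f\mapsto\chi_f$ is injective, and both groups have order $2^m$.
\end{proof}

For $n=4$ and $\varepsilon=0$, the character $\chi_1$ is $-1$ on the K3 surface and $(-\sqrt{-1})^{(k/4)^2}$ on $\Bl(S^2\times S^2,L)$. This agrees with Example~\ref{ex:four}.

\section{Time Reversal with Additional Symmetry}\label{sec:more}

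Let $H$ be any topological group, let $V\to BH$ be a vector bundle, and put $Z=(BH)^{V-\operatorname{rank}V}$. The bordism groups of the symmetry $\Z/k\times H$ with twist $\sigma\oplus\varepsilon L\oplus V$ are $\MSpin_n(X^\varepsilon\wedge Z)$. Smashing Proposition~\ref{prop:triangle} with $Z$ gives an exact triangle for them. In a range of degrees there is a closed formula. For a spectrum $R$, write $R_n(Z;\Z/2)=R_n(Z\wedge\Sph/2)$.

\begin{thm}\label{thm:extra}
Let $8\mid k$ and $n\le4\ell-2$. For every connective spectrum $Z$,
\begin{align*}
\MSpin_n(X^0\wedge Z)&\cong\MSpin_n(Z;\Z/2)\oplus\MSpin^c_{n-2}(Z;\Z/2),\\
\MSpin_n(X^1\wedge Z)&\cong\MSpin^c_n(Z;\Z/2).
\end{align*}
\end{thm}

\begin{proof}
Let $\bar X$ and $\bar P$ be the restrictions of $X$ and $P$ over $\CP^{2\ell-1}$. The quotients $X/\bar X$ and $P/\bar P$ have cells only in dimensions at least $4\ell$. So in degrees $n\le4\ell-2$ we may replace $X$ by $\bar X$ and $P$ by $\bar P$.

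Since $\ell$ is even, $t^\ell=0$ in $\ko^0(\CP^{2\ell-1})$ by (K2). The proof of Lemma~\ref{lem:A} then shows that $\rho$ is $2$ times a unit in that ring. By Proposition~\ref{prop:triangle}, $R\wedge\bar X\simeq R\wedge\bar P\wedge\Sph/2$ for every $\ko$-module $R$. Both $\bar X$ and $\Sph/2$ are $2$-local, so summing over (K1) gives
\[
\MSpin\wedge\bar X\simeq\MSpin\wedge\bar P\wedge\Sph/2 .
\]
Smash with $Z$, and use $P^0\simeq\Sph\vee\Sigma^2P^1$ and $\MSpin\wedge P^1\simeq\MSpin^c$.
\end{proof}

\begin{rem}
Let $G$ be a finite group with a cyclic Sylow $2$-subgroup of order $k\ge4$. By Burnside's normal complement theorem there is a surjection $G\to\Z/k$ with kernel of odd order. It is an isomorphism on mod $2$ cohomology. So every twist of spin bordism over $BG$ is pulled back from $B\Z/k$, and the map of Thom spectra is a $2$-local equivalence. Theorem~\ref{thm:A} therefore gives the $2$-primary bordism groups of every fermionic symmetry with bosonic group $G$ that contains time reversal.
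\end{rem}

\section{Conclusion and Discussion}

We have determined, in every dimension, the bordism groups that classify the anomalies of a cyclic time-reversal symmetry. All the hidden extensions that depend on $k$ come from the single class $\rho(t)=(L^{k/4})_\R\in\KO^0(\CP^\infty)$. We close with three things that this paper does not do.

\begin{enumerate}
\item Proposition~\ref{prop:gens} gives explicit manifolds only for the summand $F^\varepsilon_n$. For the other summands, which begin in degree $8$, Theorems~\ref{thm:B} and~\ref{thm:C} describe the classes in terms of spin and spin$^c$ bordism, without listing manifolds.

\item Theorem~\ref{thm:extra} excludes $k\equiv4\bmod8$, where its formula already fails for $Z=\Sph$ and $n=4$. For these $k$ the exact triangle reduces the problem to the operator $2+t$, and it would be useful to evaluate the result for all finite abelian $H$.

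\item Our results neither use nor prove the bosonization conjecture of \cite{DYY}. The anomaly indicator for $\Z/4^T\times\Z/2^f$ in that paper is a partition function on a Klein bottle bundle. It may be worth checking whether the generator $\Bl(S^2\times S^2,L)$ leads to a shorter formula.
\end{enumerate}

\appendix
\section{Data of the Bordism Groups}\label{app:data}

The numbers $z_i$ are found by comparing mod $2$ Poincar\'e series in (K1), as in \cite{ABP67}. With $s$ a formal variable,
\begin{equation}\label{eq:z}
\sum_iz_is^i=\frac{\prod_{a\ge1}(1-s^{2^a-1})}{\prod_{i\ge4,\ i\ne2^a+1}(1-s^i)}
-\frac{\sum_{i\ge0}s^{8i}\big(p(2i)+p(2i+1)(s^2+s^3+\dots+s^6)\big)}{(1+s)(1+s^2)(1+s^3)} .
\end{equation}
For $n\le15$, Theorem~\ref{thm:A} reads $\Omega^{k,\varepsilon}_n\cong F^\varepsilon_n\oplus F^\varepsilon_{n-8}\oplus G^\varepsilon_{n-8}$. Table~\ref{tab:low} lists these groups.

\begin{table}[ht]
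\centering
\begin{tabular}{rllllll}
\toprule
&\multicolumn{3}{c}{$\Z/k^T\times\Z/2^f$}&\multicolumn{3}{c}{$\Z/(2k)^{Tf}$}\\
\cmidrule(lr){2-4}\cmidrule(lr){5-7}
$n$&$\ell=1$&$\ell=2$&$\ell\ge4$&$\ell=1$&$\ell=2$&$\ell\ge4$\\
\midrule
0&$2$&$2$&$2$&$2$&$2$&$2$\\
1&$2$&$2$&$2$&$0$&$0$&$0$\\
2&$4\cdot2$&$4\cdot2$&$4\cdot2$&$2$&$2$&$2$\\
3&$2$&$2$&$2$&$0$&$0$&$0$\\
4&$4$&$2^2$&$2^2$&$4$&$2^2$&$2^2$\\
5&$0$&$0$&$0$&$0$&$0$&$0$\\
6&$4$&$2^2$&$2^2$&$4$&$2^2$&$2^2$\\
7&$0$&$0$&$0$&$0$&$0$&$0$\\
8&$4\cdot2^2$&$2^4$&$2^4$&$8\cdot2$&$4\cdot2^2$&$2^4$\\
9&$2^2$&$2^2$&$2^2$&$0$&$0$&$0$\\
10&$16\cdot4\cdot2^3$&$4^3\cdot2^3$&$4^2\cdot2^5$&$8\cdot2^2$&$4\cdot2^3$&$2^5$\\
11&$2^3$&$2^3$&$2^3$&$2$&$2$&$2$\\
12&$16\cdot4\cdot2^2$&$4^2\cdot2^4$&$2^8$&$16\cdot4\cdot2$&$4^2\cdot2^3$&$2^7$\\
13&$2$&$2$&$2$&$0$&$0$&$0$\\
14&$16\cdot4\cdot2$&$4^2\cdot2^3$&$2^7$&$16\cdot4\cdot2^2$&$4^2\cdot2^4$&$2^8$\\
15&$0$&$0$&$0$&$2$&$2$&$2$\\
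\bottomrule
\end{tabular}
\medskip
\caption{The groups $\Omega_n^{k,\varepsilon}$ for $n\le15$. An entry such as $4^2\cdot2^3$ means $(\Z/4)^2\oplus(\Z/2)^3$, and $0$ is the trivial group. The three cases are $k\equiv4\bmod8$, $k\equiv8\bmod16$ and $16\mid k$.}
\label{tab:low}
\end{table}

\end{document}
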